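\documentclass[11pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\bB}{\mathbf B}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\CK}{\mathcal K}
\newcommand{\CP}{\mathcal P}
\newcommand{\CHom}{\mathcal{H}om}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Mod}{\mathtt{Mod}}
\newcommand{\Fin}{\mathtt{Fin}}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\Msecat}{Msecat}
\DeclareMathOperator{\relcat}{relcat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\MTC}{MTC}
\DeclareMathOperator{\Sym}{Sym}
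\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\aut}{aut}

\begin{document}

\title[Rational sectional category]{Rational sectional category and its module approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
Let $p:E\to Y$ be a fibration. Its sectional category $\secat(p)$ is the
least $k$ such that $Y$ is covered by $k+1$ open sets over each of which $p$
has a section. The Lusternik--Schnirelmann category of a space or of a map
and the topological complexity are special cases.

By a theorem of Schwarz~\cite{sch}, $\secat(p)\le k$ means that the fibrewise
join of $k+1$ copies of $p$ has a section. For the rationalization $p_\Q$
such a section is a retraction of commutative dg algebras, and to find it one
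has to solve non-linear equations. Asking only for a retraction of dg
\emph{modules}, one gets the module sectional category $\Msecat(p)$
of~\cite{fgkv}. This lower bound for $\secat(p_\Q)$ belongs to linear algebra.

For the path fibration of a space the two invariants agree; this is the
theorem of Hess~\cite{he}. In general they differ, already for
$BSO(2)\to BSO(3)$. The problem is to find out how far apart they can be. To
our knowledge, no upper bound for $\secat(p_\Q)$ in terms of $\Msecat(p)$
alone was available, even when $\Msecat(p)=0$.

We show that the difference is at most one. More precisely, let $Y$ be simply
connected and $E$ nilpotent, both of finite rational type. Then
(Theorem~\ref{main})
$$\Msecat(p)\ \le\ \secat(p_\Q)\ \le\ \relcat(p_\Q)\ \le\ \Msecat(p)+1,$$
where $\relcat$ is the relative category of~\cite{de}. The bound is attained:
for each $k\ge0$ there is a fibration with $\Msecat(p)=k$ and
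$\secat(p_\Q)=k+1$ (Proposition~\ref{sharp}).

\subsection{}
Through these inequalities, properties of the linear invariant pass to the
non-linear one.

If the fibre of $p$ has finite-dimensional rational cohomology and non-zero
Euler characteristic, then $\secat(p_\Q)\le1$ (Corollary~\ref{euler}). This
applies to the universal fibration of any simply connected finite complex $X$
with $\chi(X)\neq0$.

Rational sectional category is additive up to a bounded error. For a product
of any number of fibrations it exceeds the sum of their module sectional
categories by at most one (Corollary~\ref{products}).

The rational topological complexity of a simply connected space of finite
type is at most $\MTC+1$, where $\MTC$ is its module approximation. Our
theorem does not say which of the two possible values a given fibration takes.
In particular, we do not address the question whether $\TC=\MTC$ for rational
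spaces, for which see~\cite{jmp}.

\subsection{}
The paper is arranged as follows. In Section~\ref{sec-joins} we recall joins
of commutative dg algebras and state the algebraic form of the result,
Theorem~\ref{algebraic}.

A direct attempt to prove it meets infinitely many obstructions, and for a
given fibration there is no reason for the groups containing them to vanish.
We therefore replace the given algebra with the universal commutative algebra,
which lives in a category made of finite sets. In Section~\ref{sec-univ} we
prove a vanishing theorem for this category.

In Section~\ref{sec-res} the join of $k+2$ copies of the universal algebra is
resolved by generators of weights $j=1,2,\dots$. The obstruction of weight $j$
lies in degrees $\ge jk+2$. The formulas involving $j$ copies of a module
retraction have degrees $\le jk$. Hence all the obstructions vanish.

Section~\ref{sec-fib} translates the result into topology, and
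Section~\ref{sec-appl} contains the applications and the examples.

\subsection{}
Here is the earlier work closest to ours.

F\'elix and Halperin~\cite{fh} expressed the rational category of a space
through its minimal model, and Hess~\cite{he} proved that a module retraction
suffices there. Carrasquel-Vera~\cite{c} extended the description
of~\cite{fh} to maps admitting a homotopy retraction. We impose no condition
of this kind on $p$.

Scheerer and Stelzer~\cite{ss} interpreted module category by means of
fibrewise infinite symmetric products. The symmetric algebra
in~\ref{maps} plays the same part. Our criterion for $\Msecat$, the vanishing
of a tensor power of the fibre of the unit map, is familiar from descent
theory; see Mathew~\cite{m}.

Stanley~\cite{st} computed the rational sectional category of spherical
fibrations, and his even spheres show that $\secat$ and $\Msecat$ can differ.
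Doeraene and El Haouari~\cite{de} proved $\secat\le\relcat\le\secat+1$. Lupton
and Smith~\cite{ls} proved that the universal fibration has rational sectional
category one when the fibre is a positively elliptic space satisfying
Halperin's conjecture. The upper bound in Corollary~\ref{euler} needs neither
ellipticity nor that conjecture.

From Hinich~\cite{hi} we take the operation of adjoining a complex of
generators to an algebra, and the model structure on unbounded commutative dg
algebras.

\subsection{Notations}
The ground field is $\Q$. Complexes are $\mathbb Z$-graded, differentials have
degree $+1$, and $X[1]^i=X^{i+1}$. The complex of maps from $X$ to $X'$ is
$\CHom(X,X')$. \emph{Algebra} means commutative unital dg algebra. For an
algebra $A$ we denote by $\Mod(A)$ the category of dg $A$-modules and by
$D(A)$ its derived category.

We put $\Omega=\Q[t,dt]$ and let $\Omega_0\subset\Omega$ be the common kernel
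of the evaluations at $t=0$ and $t=1$. The complex $\Omega_0$ lies in degrees
$0$ and $1$, and $\Q\,dt\to\Omega_0$ is a homotopy equivalence.

\section{Joins of commutative algebras}
\label{sec-joins}

This section fixes the constructions needed to state
Theorem~\ref{algebraic}. They will be used in two tensor categories, and we
treat both at once.

\subsection{The setting}
Let $\CC$ be one of the following.

(a) The category $\Mod(A)$ with the tensor product $\otimes_A$.

(b) The category $C(\CP)$ of complexes over a $\Q$-linear symmetric monoidal
category $\CP$. We assume that $\CP$ has direct sums, that the tensor product
commutes with them, and that idempotents split.

The unit object is denoted by $\one$. A short exact sequence in $\CC$ is
called \emph{graded split} if it splits once the differentials are forgotten.
Such a sequence gives an exact triangle in the homotopy category. Since we
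work over $\Q$, the symmetric power $\Sym^jX$ is a direct summand of
$X^{\otimes j}$, and $\Sym X=\bigoplus_j\Sym^jX$ is the free algebra on $X$.

\subsection{The \v Cech complex}
\label{cech}
For an algebra $B$ in $\CC$ put
$$I(B)=\cone(\one\to B)[-1],$$
and let $\iota_B:I(B)\to\one$ be the projection. As a graded object,
$$I(B)^{\otimes(k+1)}=\bigoplus_{S\subseteq\{0,\dots,k\}}B^{\otimes S}[-|S|].$$
The summands with $S\ne\emptyset$ form a subcomplex. We denote it by
$N_k(B)[-1]$, so that
$$N_k(B)=\bigoplus_{\emptyset\ne S\subseteq\{0,\dots,k\}}B^{\otimes S}[1-|S|].$$
The component of the differential starting at $S=\emptyset$ gives a chain map
$u:\one\to N_k(B)$. We have $I(B)^{\otimes(k+1)}=\cone(u)[-1]$, and
$\iota_B^{\otimes(k+1)}$ is the projection to $\one$. Therefore $u$ has a left
inverse up to homotopy if and only if $\iota_B^{\otimes(k+1)}$ is
null-homotopic.

\subsection{The join}
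The \emph{join} of algebras $B'$ and $B''$ is the fibre product
$$B'*B''=\{(b',\omega,b'')\mid \omega\in\Omega\otimes B'\otimes B'',\
\omega|_{0}=b'\otimes1,\ \omega|_{1}=1\otimes b''\}.$$
It is an algebra in $\CC$ with underlying graded object
$B'\oplus B''\oplus(\Omega_0\otimes B'\otimes B'')$. Put
$$J_0(B)=B,\qquad J_l(B)=B*J_{l-1}(B).$$
Projection to the first factor is an algebra map $\pr:J_l(B)\to B$.

\begin{lem}\label{join}
There is a homotopy equivalence $I(B)^{\otimes(l+1)}\to I(J_l(B))$ commuting
with the maps to $\one$.
\end{lem}

\begin{proof}
The triples with
$$\omega=(1-t)\,b'\otimes1+t\cdot 1\otimes b''+dt\cdot c,\qquad c\in B'\otimes B'',$$
form a subcomplex of $B'*B''$ containing the unit. Its inclusion is graded
split, and the quotient $(\Omega_0/\Q\,dt)\otimes B'\otimes B''$ is
contractible. The cone of the map from $\one$ to this subcomplex, shifted by
$[-1]$, is $I(B')\otimes I(B'')$. This gives a homotopy equivalence
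$I(B')\otimes I(B'')\to I(B'*B'')$ over $\one$. Now use induction on $l$.
\end{proof}

\subsection{Retractions}
Here is the algebraic form of our result.

\begin{thm}\label{algebraic}
Let $A$ be an algebra, $B$ an $A$-algebra and $k\ge0$. Suppose that there is a
map of dg $A$-modules $r:N_k(B)\to A$ with $ru=\id$. Then there exist an
$A$-algebra $Q$ and maps of $A$-algebras
$$\pi:Q\to J_{k+1}(B),\qquad \sigma:Q\to A,\qquad H:Q\to\Omega\otimes B$$
with the following properties.

{\rm(1)} $\pi$ is a quasi-isomorphism.

{\rm(2)} $H|_0$ is the composition of $\sigma$ with $A\to B$, and
$H|_1=\pr\circ\pi$.
\end{thm}

The theorem is proved in~\ref{pf-algebraic}.

\section{The universal algebra}
\label{sec-univ}

Formulas that make sense in every commutative algebra form a tensor category.
In this section we describe it and prove the vanishing statement,
Proposition~\ref{vanishing}, on which the rest of the paper depends.

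\subsection{The category $\CP$}
Let $\Fin$ be the category of finite sets. For $S\in\Fin$ let $P_S$ be the
functor $T\mapsto\Q[\Map(T,S)]$ from $\Fin^{op}$ to vector spaces. From now on
$\CP$ is the category of functors which are direct summands of direct sums of
the $P_S$. By the Yoneda lemma,
$$\Hom(P_S,P_T)=\Q[\Map(S,T)],$$
and $\Hom(P_S,-)$ commutes with direct sums.

The rule $P_S\otimes P_T=P_{S\sqcup T}$ extends to a symmetric monoidal
structure on $\CP$ commuting with direct sums. Its unit is
$\one=P_\emptyset$. Let $*$ be a one-point set. The maps $\emptyset\to*$ and
$*\sqcup*\to*$ make
$$\bB=P_*$$
an algebra in $C(\CP)$, and $\bB^{\otimes S}=P_S$.

\subsection{Realization}
\label{realization}
Let $B$ be an $A$-algebra. Since $B$ is commutative, $S\mapsto B^{\otimes_AS}$
is a symmetric monoidal functor $\Fin\to\Mod(A)$. Extend it linearly to direct
sums and summands, and then to complexes by taking total complexes. The result
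is a symmetric monoidal functor
$$R:C(\CP)\to\Mod(A),\qquad R(\bB)=B.$$
It preserves direct sums, cones and homotopies. Consequently it preserves
homotopy equivalences and symmetric algebras, and
$$R(N_k(\bB))=N_k(B),\qquad R(J_l(\bB))=J_l(B).$$

\subsection{A vanishing theorem}
Put $M=I(\bB)[1]$. This is the complex $P_\emptyset\to P_*$ in degrees $-1$
and $0$.

\begin{defn}
An object of $\CP$ is \emph{inhabited} if it is a summand of a direct sum of
objects $P_T$ with $T\ne\emptyset$. A complex is inhabited if it is bounded
and all its terms are inhabited.
\end{defn}

\begin{defn}
For $d\in\mathbb Z$, let $\CK_d$ be the smallest class of complexes which
contains $M^{\otimes n}[-d']$ for all $n\ge0$, $d'\ge d$, and is closed under
isomorphisms, direct summands and graded split extensions.
\end{defn}

Tensor products and shifts preserve summands and graded split extensions.
Checking on the generating complexes, we get
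\begin{equation}\label{mult}
\CK_{d+1}\subseteq\CK_d,\qquad \CK_{d+1}[1]\subseteq\CK_{d},\qquad
\CK_d\otimes\CK_{d'}\subseteq\CK_{d+d'}.
\end{equation}
In particular, $C\in\CK_d$ implies $\Sym^jC\in\CK_{jd}$.

\begin{prop}\label{vanishing}
Let $C\in\CK_d$, and let $X$ be an inhabited complex with $X^i=0$ for
$i\ge d$. Then every chain map $C\to X$ is null-homotopic.
\end{prop}

\begin{proof}
We have to show that $H^0\CHom(C,X)=0$. In either variable, this property
passes to direct summands and to graded split extensions. In the second
variable it also passes to direct sums, provided $C$ is a shift of
$M^{\otimes n}$. So we may take $C=M^{\otimes n}[-d']$ and $X=P_T[-q]$, where
$T\ne\emptyset$ and $q<d\le d'$. Then
$$H^0\CHom(C,X)=H^{d'-q}\CHom(M^{\otimes n},P_T),\qquad d'-q>0.$$

The complex $M^{\otimes n}$ is the sum of the objects $P_S$,
$S\subseteq\{1,\dots,n\}$, placed in degrees $|S|-n$. Further,
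$\Hom(P_S,P_T)=\Q[T]^{\otimes S}$. Restricting a map $S\to T$ to
$S\setminus\{s\}$ amounts to applying the augmentation
$\varepsilon:\Q[T]\to\Q$ to the factor indexed by $s$. Thus
$$\CHom(M^{\otimes n},P_T)\cong
\bigl(\Q[T]\overset{\varepsilon}{\longrightarrow}\Q\bigr)^{\otimes n},$$
with $\Q[T]$ in degree $0$ and $\Q$ in degree $1$. Since $T$ is non-empty,
$\varepsilon$ is surjective. By the K\"unneth formula the cohomology is
concentrated in degree $0$.
\end{proof}

\section{A resolution of the join}
\label{sec-res}

Fix $k\ge0$ and put
$$\bJ=J_{k+1}(\bB),\qquad \bN=N_k(\bB).$$
We resolve $\bJ$ by a free algebra whose generators satisfy a lower bound on
degrees, and then map this resolution to $\Sym\bN$. Until~\ref{pf-algebraic}
everything takes place in $C(\CP)$.

\subsection{Adjoining generators}
Let $Q$ be an algebra and $e:D\to Q$ a chain map. As in~\cite[2.2.2]{hi}, form
the algebra
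$$Q\langle D,e\rangle=Q\otimes\Sym(D[1]),$$
whose differential is the derivation extending that of
$\cone(e)=Q\oplus D[1]$. An algebra map $Q\langle D,e\rangle\to T$ is the same
as an algebra map $f:Q\to T$ together with a null-homotopy of $fe$.

Our algebras will have an additional grading by \emph{weight}, preserved by
the differential. The part of weight $w$ is denoted by $Q_w$. If $e$ takes
values in $Q_j$, we give $D[1]$ the weight $j$.

Let $\bQ^{(0)}=\Sym(\one)=\one[\tau]$ be the polynomial algebra on a cycle
$\tau$ of degree $0$ and weight $1$.

\subsection{The resolution}

\begin{prop}\label{resolution}
There exist weighted algebras
$$\bQ^{(j)}=\bQ^{(j-1)}\langle D_j,e_j\rangle,\qquad
e_j:D_j\to\bQ^{(j-1)}_j\qquad(j\ge1),$$
and compatible algebra maps $\pi:\bQ^{(j)}\to\bJ$ with $\pi(\tau)=1$, such
that for every $j\ge1$

{\rm(1)} $D_j\in\CK_{jk+2}$;

{\rm(2)} $\pi$ restricts to a homotopy equivalence $\bQ^{(j)}_j\to\bJ$.
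\end{prop}

\begin{proof}
\emph{Step 1: weight one.} Take
$$D_1=I(\bB)^{\otimes(k+2)}=M^{\otimes(k+2)}[-k-2]\in\CK_{k+2},$$
and let $e_1$ be the map $\iota_\bB^{\otimes(k+2)}$ to
$\one=\bQ^{(0)}_1$. Lemma~\ref{join} gives a homotopy equivalence
$\cone(e_1)\to\bJ$ under $\one$. It defines $\pi$ on $\bQ^{(1)}$, and~(2)
holds because $\bQ^{(1)}_1=\cone(e_1)$.

\emph{Step 2: the next generators.} Let $j\ge2$, and suppose that
$\bQ^{(j-1)}$ has been constructed. Put
$$X=\bQ^{(j-1)}_{j-1},\qquad X'=\bQ^{(j-1)}_j.$$
Multiplication by $\tau$ is a graded split injection $X\to X'$. Define $D_j$
to be its cokernel.

The composition $\pi\tau:X\to\bJ$ equals $\pi|_X$, which is a homotopy
equivalence. Hence the triangle $X\to X'\to D_j$ splits: there is a chain map
$e_j:D_j\to X'$ such that $(\tau,e_j):X\oplus D_j\to X'$ is a homotopy
equivalence. Let $g$ be a homotopy inverse of $\pi|_X$. Replacing $e_j$ with
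$e_j-\tau g\pi e_j$, we may assume that $\pi e_j$ is null-homotopic. A choice
of null-homotopy extends $\pi$ to
$\bQ^{(j)}=\bQ^{(j-1)}\langle D_j,e_j\rangle$.

Now $\bQ^{(j)}_j=\cone(e_j)$, and $\tau:X\to\cone(e_j)$ is a homotopy
equivalence. So is its composition with $\pi$. This proves~(2).

\emph{Step 3: the estimate.} Write $C_a=D_a[1]$. By induction
$C_a\in\CK_{ak+1}$ for $a<j$. The complex $D_j$ is the part of weight $j$ of
$$\bQ^{(j-1)}/(\tau)=\Sym(C_1\oplus\dots\oplus C_{j-1}).$$
In this quotient the differential on $C_a$ is the sum of its own differential
and of the map induced by $e_a$. The latter lands in the part of weight $a$ of
$\Sym(C_1\oplus\dots\oplus C_{a-1})$, so it involves only words of length at
least two.

Therefore word length defines a finite graded split filtration of $D_j$. Its
quotients are finite direct sums of complexes
$$\Sym^{r_1}C_1\otimes\dots\otimes\Sym^{r_{j-1}}C_{j-1},\qquad \sum_a a\,r_a=j.$$
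All weights $a$ here are smaller than $j$, so $\sum r_a\ge2$. By~\eqref{mult}
each of these complexes belongs to $\CK_d$, where
$$d=\sum_a r_a(ak+1)=jk+\sum_a r_a\ge jk+2.$$
This proves~(1).
\end{proof}

Let $\bQ$ be the union of the $\bQ^{(j)}$. Then $\bQ_j=\bQ^{(j)}_j$, so
$\pi:\bQ_j\to\bJ$ is a homotopy equivalence for all $j\ge1$.

\subsection{Maps out of the resolution}
\label{maps}
Give $\Sym^j\bN$ the weight $j$. By~\ref{cech}, the complex $\bN$ is inhabited
and lies in degrees $0,\dots,k$. Hence
\begin{equation}\label{range}
\text{for $j\ge1$ the complex $\Sym^j\bN$ is inhabited and lies in degrees $\le jk$.}
\end{equation}
We regard $u:\one\to\bN$ as a cycle of weight one in $\Sym\bN$.

\begin{lem}\label{psi}
There is a map of weighted algebras $\psi:\bQ\to\Sym\bN$ with $\psi(\tau)=u$.
\end{lem}

\begin{proof}
Suppose that $\psi$ is defined on $\bQ^{(j-1)}$. To extend it to $\bQ^{(j)}$
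we need a null-homotopy of $\psi e_j:D_j\to\Sym^j\bN$. It exists by
Proposition~\ref{vanishing}, since $D_j\in\CK_{jk+2}$ and~\eqref{range} holds.
\end{proof}

Consider the weighted algebra $T=\bB\otimes\Sym\bN$, with
$T_j=\bB\otimes\Sym^j\bN$. There are two maps of weighted algebras
$\alpha,\beta:\bQ\to T$, given on $\bQ_j$ by
$$\alpha=1\otimes\psi,\qquad \beta=(\pr\circ\pi)\otimes u^j.$$
Both send $\tau$ to $1\otimes u$.

\begin{lem}\label{homotopy}
There is a map of weighted algebras $\Phi:\bQ\to\Omega\otimes T$ such that
$\Phi(\tau)=1\otimes1\otimes u$, $\Phi|_0=\alpha$ and $\Phi|_1=\beta$.
\end{lem}

\begin{proof}
Suppose that $\Phi$ is defined on $\bQ^{(j-1)}$. The restrictions of $\alpha$
and $\beta$ to $D_j[1]$ are null-homotopies of $(\Phi e_j)|_0$ and
$(\Phi e_j)|_1$. The evaluation $\Omega\otimes T_j\to T_j\oplus T_j$ is a
graded split surjection. So this pair of null-homotopies lifts to a map
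$s:D_j\to\Omega\otimes T_j$ of degree $-1$.

Let $ds$ be its boundary in $\CHom(D_j,\Omega\otimes T_j)$. Then $\Phi e_j-ds$
is a chain map with values in $\Omega_0\otimes T_j$. This complex is inhabited
and lies in degrees $\le jk+1$. By Proposition~\ref{vanishing},
$\Phi e_j-ds=ds'$ for some $s':D_j\to\Omega_0\otimes T_j$. The null-homotopy
$s+s'$ extends $\Phi$ to $\bQ^{(j)}$ with the required values at $0$ and $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{algebraic}}
\label{pf-algebraic}
Apply the functor $R$ of~\ref{realization} and put
$$Q=R(\bQ)/(\tau-1).$$
As a graded algebra, $R(\bQ)$ is the polynomial ring in $\tau$ over
$\Sym_A\bigl(\bigoplus_jR(D_j)[1]\bigr)$. Hence the projection maps $R(\bQ_w)$
isomorphically onto the subcomplex $F_wQ\subseteq Q$ spanned by the words of
weight $\le w$. These subcomplexes increase with $w$ and exhaust $Q$.

The map $R(\pi)$ sends $\tau$ to $1$, so it induces $\pi:Q\to J_{k+1}(B)$. For
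$w\ge1$ the restriction of $\pi$ to $F_wQ$ is the realization of a homotopy
equivalence. Therefore $\pi$ is a quasi-isomorphism.

The retraction $r$ extends to a map of $A$-algebras
$$\rho:R(\Sym\bN)=\Sym_A N_k(B)\longrightarrow A,\qquad \rho(u)=1.$$
The maps $\rho\circ R(\psi)$ and
$(\id_{\Omega\otimes B}\otimes\rho)\circ R(\Phi)$ send $\tau$ to $1$. They
induce $\sigma:Q\to A$ and $H:Q\to\Omega\otimes B$. Property~(2) follows from
the formulas for $\alpha$ and $\beta$. \qed

\section{Fibrations}
\label{sec-fib}

In this section and the next, $p:E\to Y$ is a fibration of connected spaces of
CW homotopy type, $Y$ is simply connected, $E$ is nilpotent, and both have
rational homology of finite type. We recall the three invariants and deduce
the main theorem.

\subsection{Definitions}
Put $E_0=E$, and let $E_l$ be the double mapping cylinder of
$$E\longleftarrow E\times_YE_{l-1}\longrightarrow E_{l-1}.$$
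It comes with a fibration $p_l:E_l\to Y$, the fibrewise join of $l+1$ copies
of $p$, and with the inclusion $i_l:E\to E_l$ of the first end. The invariants
are characterized as follows.

--- $\secat(p)\le l$ if $p_l$ has a homotopy section~\cite{sch}.

--- $\relcat(p)\le l$ if $p_l$ has a homotopy section $s$ with
$sp\simeq i_l$~\cite{de}.

--- $\Msecat(p)\le l$ if the map $A_{PL}(Y)\to A_{PL}(E_l)$ of algebras of
polynomial forms has a left inverse in $D(A_{PL}(Y))$~\cite{fgkv}.

The last invariant is the same for $p$ and $p_\Q$. It is clear that
$$\Msecat(p)\le\secat(p_\Q)\le\relcat(p_\Q).$$

\subsection{Models}
\label{models}
Let $A$ be the minimal Sullivan model of $Y$, and let $A\to B$ be a relative
Sullivan model of $p$. The functor $A_{PL}$ takes double mapping cylinders to
homotopy fibre products. It takes fibre products of fibrations over $Y$ to
derived tensor products over $A$; see~\cite[\S15]{fht}. The $A$-modules $B$
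and $J_l(B)$ are semi-free. By induction, $A\to J_l(B)$ is a model of $p_l$,
and $\pr:J_l(B)\to B$ is a model of $i_l$.

For $l\ge1$ the space $E_l$ is simply connected and of finite rational type,
and its rationalization is the corresponding join for $p_\Q$.

\begin{lem}\label{criterion}
The following conditions are equivalent.

{\rm(1)} $\Msecat(p)\le k$.

{\rm(2)} The map $\iota_B^{\otimes(k+1)}:I(B)^{\otimes(k+1)}\to A$ is
null-homotopic.

{\rm(3)} There is a map of dg $A$-modules $r:N_k(B)\to A$ with $ru=\id$.
\end{lem}

\begin{proof}
Lemma~\ref{join} gives an exact triangle
$I(B)^{\otimes(k+1)}\to A\to J_k(B)$ in $D(A)$. So~(1) says that its first map
vanishes in $D(A)$. This is~(2), because the source is semi-free.
By~\ref{cech}, condition~(2) holds if and only if there is $r$ with $ru$
homotopic to the identity. Since $A^{-1}=0$, such an $r$ satisfies $ru=\id$.
\end{proof}

\subsection{The main theorem}

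\begin{thm}\label{main}
One has
$$\Msecat(p)\le\secat(p_\Q)\le\relcat(p_\Q)\le\Msecat(p)+1.$$
\end{thm}

\begin{proof}
Only the last inequality needs a proof. Let $\Msecat(p)=k<\infty$. By
Lemma~\ref{criterion}, Theorem~\ref{algebraic} applies and provides $Q$,
$\pi$, $\sigma$ and $H$.

The algebra $Q$ may have elements of negative degree, so we pass to a Sullivan
algebra. Choose a relative Sullivan model $A\to Q'$ with a quasi-isomorphism
$m:Q'\to J_{k+1}(B)$ of $A$-algebras. By~\cite[Theorem~4.1.1]{hi}, the
$\mathbb Z$-graded algebras form a model category whose weak equivalences are
the quasi-isomorphisms and whose fibrations are the surjections. In this
category $A\to Q'$ is a cofibration, every object is fibrant, and
$\Omega\otimes X$ is a path object for $X$. Hence there is a map of
$A$-algebras $\lambda:Q'\to Q$ such that $\pi\lambda$ is homotopic to $m$.

The map $\sigma\lambda:Q'\to A$ is left inverse to $A\to Q'$. Its composition
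with $A\to B$ is homotopic to $\pr\circ\pi\lambda$ by means of $H\lambda$, and
so to $\pr\circ m$. As $Q'$ is cofibrant, this homotopy can be given by a map
$Q'\to\Omega\otimes B$.

All algebras in these last statements are non-negatively graded. We now use
the equivalence between Sullivan algebras of finite type and nilpotent
rational spaces of finite type~\cite{bg}. It turns $\sigma\lambda$ into a
homotopy section $s$ of $(p_\Q)_{k+1}$ with $sp_\Q\simeq i_{k+1}$. Thus
$\relcat(p_\Q)\le k+1$.
\end{proof}

Let $X$ be simply connected and of finite rational type. For the fibration
$X^{[0,1]}\to X\times X$ the theorem reads
$$\MTC(X)\le\TC(X_\Q)\le\MTC(X)+1.$$

\section{Applications and examples}
\label{sec-appl}

We apply Theorem~\ref{main} in two situations where $\Msecat$ can be computed,
and then show that the theorem is sharp.

\subsection{Fibres of non-zero Euler characteristic}

\begin{cor}\label{euler}
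Suppose that the fibre $F$ of $p$ has finite-dimensional rational cohomology
and that $\chi(F)\ne0$. Then $\secat(p_\Q)\le\relcat(p_\Q)\le1$.
\end{cor}

\begin{proof}
We use the algebraic form of the Becker--Gottlieb transfer~\cite{beg}. The
complex $B\otimes_A\Q$ computes $H^*(F;\Q)$. So the minimal semi-free model of
the $A$-module $B$ has the form $B^\flat=A\otimes H^*(F;\Q)$, and it is of
finite rank. Let $i:B^\flat\to B$ and $q:B\to B^\flat$ be mutually inverse
homotopy equivalences. The supertrace
$$\theta(b)=\str\bigl(x\mapsto q(b\cdot i(x))\bigr)$$
is a map of dg $A$-modules $B\to A$. Since $qi$ is homotopic to the identity
and $A^{-1}=0$, we have $\theta(1)=\chi(F)$. Thus $\theta/\chi(F)$ is a
retraction of $A\to B=N_0(B)$, and $\Msecat(p)=0$.
\end{proof}

In particular, let $X$ be a simply connected finite complex with
$\chi(X)\ne0$. Then the universal fibration with fibre $X$ over $B\aut_1(X)$
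has rational sectional category at most one.

\subsection{Products}
Carrasquel-Vera, Parent and Vandembroucq~\cite{cpv} proved the additivity of
$\Msecat$ under a retraction hypothesis, adapting the duality argument of
F\'elix, Halperin and Lemaire~\cite{fhl}. With Lemma~\ref{criterion}, that
argument applies to all our fibrations.

\begin{lem}\label{additive}
$\Msecat(p\times p')=\Msecat(p)+\Msecat(p')$.
\end{lem}

\begin{proof}
Let $A\to B$ and $A'\to B'$ be the models. Then $C=B\otimes B'$ is a model of
$p\times p'$ over $A\otimes A'$.

Suppose that $\Msecat(p)\ge a$ and $\Msecat(p')\ge b$. Then
$f=\iota_B^{\otimes a}$ and $f'=\iota_{B'}^{\otimes b}$ are not
null-homotopic. Write $(-)^\vee$ for the graded dual. As $A$ is of finite
type,
$$\CHom_A(X,A)=(X\otimes_AA^\vee)^\vee$$
for every dg module $X$. So $f$ pairs non-trivially with some cycle of
$I(B)^{\otimes a}\otimes_AA^\vee$, and likewise for $f'$. The tensor product
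of these two cycles shows that $f\otimes f'$ is not null-homotopic. The
algebra maps $B\otimes A'\to C$ and $A\otimes B'\to C$ show that $f\otimes f'$
factors through $\iota_C^{\otimes(a+b)}$. Hence
$\Msecat(p\times p')\ge a+b$.

For the opposite inequality, all tensor products with $\iota_C$ are taken over
$A\otimes A'$. If $X$ is a $C$-module, then $\iota_C\otimes\id_X$ is
null-homotopic, because the action splits $X\to C\otimes_{A\otimes A'}X$. By
induction, $\iota_C^{\otimes n}\otimes\id_X$ is null-homotopic whenever $X$
has a graded split filtration with $n$ quotients, each of them a $C$-module.

Suppose that $\Msecat(p)\le a$ and $\Msecat(p')\le b$. Then $A\otimes A'$ is a
retract of $N_a(B)\otimes N_b(B')$. In the notation of~\ref{cech}, the number
$|S|+|S'|$ defines a filtration of this complex of the above kind, with
$a+b+1$ quotients. Hence $\iota_C^{\otimes(a+b+1)}$ is null-homotopic.
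\end{proof}

Together with Theorem~\ref{main} this gives the following.

\begin{cor}\label{products}
For fibrations $p^1,\dots,p^n$ one has
$$\sum_i\Msecat(p^i)\le\secat\bigl((p^1\times\dots\times p^n)_\Q\bigr)
\le1+\sum_i\Msecat(p^i).$$
In particular,
$\secat((p\times p')_\Q)\ge\secat(p_\Q)+\secat(p'_\Q)-2$.
\end{cor}

\subsection{Sharpness}

\begin{prop}\label{sharp}
For every $k\ge0$ there is a fibration $p$ of simply connected spaces of
finite rational type with $\Msecat(p)=k$ and $\secat(p_\Q)=k+1$.
\end{prop}

\begin{proof}
For $k=0$ take $BSO(2)\to BSO(3)$; compare~\cite{st}. It has the model
$\Q[z]\to\Q[x]$, $z\mapsto x^2$, with $|x|=2$. This map has a module
retraction and no algebra retraction. Theorem~\ref{main} then gives
$\secat(p_\Q)=1$.

Let $k\ge1$. Put $S=\Q[x,y]$ with $|x|=|y|=2$, and let $\fm=(x,y)$. Consider
the minimal Sullivan algebra
$$A=S\otimes\Lambda(h_0,\dots,h_{k+1},s_0,\dots,s_k),\qquad
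|h_i|=2k+1,\quad |s_i|=2k+2,$$
$$dh_i=x^{k+1-i}y^i,\qquad ds_i=yh_i-xh_{i+1}.$$
Let $Y$ be its realization, and let $p$ be the principal fibration classified
by the map $(x,y):Y\to K(\Q^2,2)$. Its model is $B=A\otimes_SB_0$, where
$B_0\simeq\Q$ is the Koszul complex of $x,y$ over $S$. The total space has the
model $A/\fm A$, so it is simply connected. By Theorem~\ref{main} it suffices
to prove that $\Msecat(p)\le k$ and $\secat(p_\Q)>k$.

\emph{Step 1: $\Msecat(p)\le k$.} We have $I(B_0)\simeq\fm$, so in $D(S)$ the
map $\iota_{B_0}^{\otimes(k+1)}$ factors through $\fm^{k+1}\subset S$. The
$S$-submodule of $A$ spanned by $1$, the $h_i$ and the $s_i$ is the minimal
free resolution of $S/\fm^{k+1}$. Hence $\fm^{k+1}\to S\to A$ vanishes in
$D(S)$. Extending scalars to $A$, we find that $\iota_B^{\otimes(k+1)}$ is
null-homotopic.

\emph{Step 2: $\secat(p_\Q)>k$.} Suppose the contrary. Then the classifying
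map factors through the $k$-th Ganea space of $K(\Q^2,2)$, which has category
at most $k$. By~\cite{fh}, if a simply connected space of finite type has
category at most $k$ and minimal model $\Lambda W$, then the projection
$\Lambda W\to\Lambda W/\Lambda^{>k}W$ has a homotopy retraction. Consequently
$S\to A$ factors up to homotopy through $S/\fm^{k+1}$.

Thus there are a relative Sullivan model $S\to G$ of $S\to S/\fm^{k+1}$ and an
algebra map $\phi:G\to A$ with $\phi(x)=x$ and $\phi(y)=y$; here we use
$A^1=0$. The cohomology of $G$ vanishes in degrees above $2k$. We can
therefore find $\tilde h_0,\tilde h_1,\tilde s_0\in G$ with
$$d\tilde h_0=x^{k+1},\qquad d\tilde h_1=x^ky,\qquad
d\tilde s_0=y\tilde h_0-x\tilde h_1.$$
For the same reason the cycle $z=\tilde h_0\tilde h_1+x^k\tilde s_0$, of
degree $4k+2$, is a boundary.

The space $A^{2k+1}$ is spanned by the $h_i$, and $d$ is injective on it. So
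$\phi(\tilde h_i)=h_i$ for $i=0,1$. Since $k\ge1$, the space $A^{2k+2}$ is
spanned by the $s_i$ and by elements of $S$, and its cycles lie in $S$. So
$\phi(\tilde s_0)\in s_0+S$, and
$$\phi(z)\in h_0h_1+x^ks_0+S.$$
But $A^{4k+1}\subseteq\sum_iSh_i$, so every boundary of degree $4k+2$ in $A$
lies in $S$. Hence $\phi(z)$ is not a boundary, which is a contradiction.
\end{proof}

\begin{thebibliography}{FGKV}

\bibitem[BeG]{beg} J.~C.~Becker, D.~H.~Gottlieb, \emph{Transfer maps for
fibrations and duality}, Compositio Math. 33 (1976).

\bibitem[BG]{bg} A.~K.~Bousfield, V.~K.~A.~M.~Gugenheim, \emph{On PL de Rham
theory and rational homotopy type}, Mem. Amer. Math. Soc. 179 (1976).

\bibitem[C]{c} J.~G.~Carrasquel-Vera, \emph{The rational sectional category of
certain maps}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 17 (2017).

\bibitem[CPV]{cpv} J.~G.~Carrasquel-Vera, P.-E.~Parent, L.~Vandembroucq,
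\emph{Module sectional category of products}, J. Homotopy Relat. Struct.

\bibitem[DE]{de} J.-P.~Doeraene, M.~El Haouari, \emph{Up-to-one approximations
of sectional category and topological complexity}, Topology Appl. 160 (2013).

\bibitem[FH]{fh} Y.~F\'elix, S.~Halperin, \emph{Rational L.-S. category and
its applications}, Trans. Amer. Math. Soc. 273 (1982).

\bibitem[FHL]{fhl} Y.~F\'elix, S.~Halperin, J.-M.~Lemaire, \emph{The rational
LS category of products and of Poincar\'e duality complexes}, Topology 37
(1998).

\bibitem[FHT]{fht} Y.~F\'elix, S.~Halperin, J.-C.~Thomas, \emph{Rational
homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[FGKV]{fgkv} L.~Fern\'andez Su\'arez, P.~Ghienne, T.~Kahl,
L.~Vandembroucq, \emph{Joins of DGA modules and sectional category}, Algebr.
Geom. Topol. 6 (2006).

\bibitem[He]{he} K.~Hess, \emph{A proof of Ganea's conjecture for rational
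spaces}, Topology 30 (1991).

\bibitem[Hi]{hi} V.~Hinich, \emph{Homological algebra of homotopy algebras},
Comm. Algebra 25 (1997).

\bibitem[JMP]{jmp} B.~Jessup, A.~Murillo, P.-E.~Parent, \emph{Rational
topological complexity}, Algebr. Geom. Topol. 12 (2012).

\bibitem[LS]{ls} G.~Lupton, S.~B.~Smith, \emph{The rational sectional category
of certain universal fibrations}, arXiv:1701.06695.

\bibitem[M]{m} A.~Mathew, \emph{The Galois group of a stable homotopy theory},
Adv. Math. 291 (2016).

\bibitem[SS]{ss} H.~Scheerer, M.~Stelzer, \emph{Fibrewise infinite symmetric
products and M-category}, Bull. Korean Math. Soc. 36 (1999).

\bibitem[Sch]{sch} A.~S.~Schwarz, \emph{The genus of a fiber space}, Amer.
Math. Soc. Transl. 55 (1966).

\bibitem[St]{st} D.~Stanley, \emph{The sectional category of spherical
fibrations}, Proc. Amer. Math. Soc. 128 (2000).

\end{thebibliography}

\end{document}
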